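\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\exval}[1]{\langle #1\rangle}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Cov}{\mathrm{Cov}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the phase transition in the multispecies sublattice TASEP with stochastic blockages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stationary state of the sublattice totally asymmetric simple exclusion process (TASEP) on a ring with deterministic bulk dynamics is known exactly for one particle species and one stochastic blockage. We construct it for any number of species and any number of blockages of arbitrary strengths. For one blockage, or two opposite ones, all particle numbers are allowed. Otherwise the particles must fit between any two neighbouring blockages. We derive the joint law of the grandcanonical particle numbers below, at and above the critical point, the joint law of all domain walls, and the bulk correlation functions of every order. The critical fluctuations depend on how many blockages share the maximal strength. If there are several, the domain walls of different species delocalize and stick together with a probability that is computed exactly.
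\end{abstract}

\section{Introduction}

A single slow bond can change the bulk state of a driven lattice gas. On a ring it produces, at a critical density, a transition from free flow to a state with a macroscopic traffic jam \cite{Wolf90,Jano92}. Much has been proved about the continuous-time TASEP with a slow bond, see e.g.\ \cite{Basu16}, but explicit stationary states have been found only for deterministic bulk dynamics \cite{Schu93a,Hinr97,Scop15}.

These solutions concern one species and one blockage, and they leave two questions open. One is how a jam is composed when particles have different priorities. The other is how it is shared between competing blockages. For two equal bottlenecks, mean-field theory and simulations predict delocalized domain walls \cite{Sark14}. We treat both questions together for the deterministic sublattice TASEP (dsTASEP), defined as follows.

The ring has $L=2M\ge4$ sites. Site $k$ carries a label $\sigma_k\in\{1,\dots,n+1\}$, where $1,\dots,n$ are particle species and $n+1$ is a hole. Updating the bond $(k,k+1)$ means exchanging its labels if $\sigma_k<\sigma_{k+1}$. In one cycle, first all bonds with odd $k$ are updated and then all bonds with even $k$. There are $K\ge1$ blockage bonds $(b_i,b_i+1)$, with even $0=b_0<b_1<\dots<b_K=L$. Blockage $i$ is updated only with probability $p_i\in(0,1)$, independently for each $i$ and each cycle. The sites $b_{i-1}+1,\dots,b_i$ form segment $i$, and we put
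\begin{equation}
\ell_i:=b_i-b_{i-1},\qquad \ell:=\min\{L/2,\ell_1,\dots,\ell_K\},\qquad z_i:=\frac{p_i}{1-p_i}.
\end{equation}
Sites are counted modulo $L$ and blockages modulo $K$.

For $n=K=1$ the canonical invariant measure was found by Sch\"utz \cite{Schu93a} and a grandcanonical matrix product measure by Hinrichsen and Sandow \cite{Hinr97}. The work closest to ours is Sch\"utz's analysis \cite{Schu20} of the latter measure. It gives the mean and variance of the particle number, the density profile and the two-point function. In particular, the variance is asymptotic to $(1-p_1)^2L^2/48$ at the critical fugacity and is bounded above it, and two sites that are mirror images in the blockage are never both occupied.

Here we obtain the invariant measure for all $n$ and $K$ (section \ref{Sec:measure}). For $K=1$, and for two opposite blockages, the solution is complete. In other geometries we need at most $\ell$ particles, so that no jam can spill over the preceding blockage, and we claim nothing beyond this range. It contains the phase transition whenever $\ell/L>\min_ip_i/2$. We then study particle number fluctuations (section \ref{Sec:number}), density profiles (section \ref{Sec:profiles}) and correlations (section \ref{Sec:corr}). Even for $n=K=1$ the results give full limit laws and all multipoint functions, where \cite{Schu20} has first and second moments. The appendices contain the asymptotics used in the proofs and the comparison with the matrix product measure.

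Several ingredients are borrowed. Collapsing independent configurations onto each other is due to Angel \cite{Ange06} and to Ferrari and Martin \cite{Ferr07} for the homogeneous TASEP. See \cite{Mart11} for discrete time, \cite{Kuni16,Mand24} for zero-range processes, and \cite{Agga23} for a general Yang--Baxter approach. Lemmas \ref{Lem:burke} and \ref{Lem:commute} are ring versions of the interchangeability of queues \cite{Tsou87}, as used for priority queues by Martin and Prabhakar \cite{Mart10}. The single-line weights are of the product form familiar from closed queueing networks \cite{Gord67}. These works do not treat blockage bonds in an exclusion process. The step that makes their ideas applicable is a nonlocal map which replaces each spatially extended jam by a point-like queue (Lemma \ref{Lem:decode}).

All proofs are elementary. Apart from standard limit theorems they use only Hoeffding's inequality, which is recalled in appendix \ref{App:aux}. The physical discussion is kept apart from the statements and their proofs.

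\section{Stationary multiline measure}
\label{Sec:measure}

\subsection{Construction and main results}

The \emph{levels} of a configuration are $\eta^a_k:=\mathbf 1\{\sigma_k\le a\}$ for $1\le a\le n$. Their particle numbers $N_1\le\dots\le N_n$ are conserved. Let $\zeta\in\{0,1\}^K$ record which blockages are updated in a given cycle, and let $W_\zeta$ be the resulting map on single-species configurations. Every level evolves by $\eta^a\mapsto W_\zeta\eta^a$, with the same $\zeta$.

\begin{definition}[Lines]
A \emph{line} is a pair $y=(x,q)$, where $x\in\{0,1\}^L$ vanishes on the even sites and $q\in\mathbb N_0^K$. We regard $q_i$ as the content of a queue placed on blockage bond $i$. The odd sites and the queues are called \emph{stations}. On lines with $|y|:=|x|+|q|=N$ particles we define the probability measure
\begin{equation}
\pi_N(y):=\frac1{Z_N}\prod_{i=1}^Kz_i^{-q_i},\qquad
\sum_{N\ge0}Z_Nw^N=\frac{(1+w)^M}{\prod_{i=1}^K(1-w/z_i)} .
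\label{pi}
\end{equation}
We set $Z_N=0$ for $N<0$.
\end{definition}

The mirror image of site $k$ in blockage $i$ is $2b_i+1-k$. Call a site of segment $i$ \emph{available} if $x$ vanishes both there and at this mirror image. The two sites have opposite parity. Hence the number of available sites among the last $d$ sites of the segment is
\begin{equation}
v_i(d):=d-U_i(d)-V_i(d),\qquad U_i(d):=\sum_{k=1}^dx_{b_i+1-k},\qquad V_i(d):=\sum_{k=1}^dx_{b_i+k}.
\end{equation}
The function $v_i$ is nondecreasing, and
\begin{equation}
v_i(d)\ge d-|x|\qquad\text{for }d\le L/2.
\label{vbound}
\end{equation}

\begin{definition}[Decoding]
For $|y|\le\ell$ the configuration $\Phi(y)$ is obtained from $x$ by filling, for each $i$, the first $q_i$ available sites upstream of blockage $i$. The \emph{jam length} is $D_i:=\min\{d\ge0:v_i(d)\ge q_i\}$.
\end{definition}

By \eqref{vbound} one has $D_i\le|y|\le\ell$, so each jam stays in its segment. Explicitly,
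\begin{equation}
\Phi(y)_k=\begin{cases}1-x_{2b_i+1-k}&b_i-D_i<k\le b_i\\ x_k&b_{i-1}<k\le b_i-D_i .\end{cases}
\label{Phi}
\end{equation}

\begin{definition}[Collapse]
Let $|y|\le|\hat y|$. A carrier visits the stations in the upstream direction. At each station it picks up all particles of $y$, and it deposits as many particles as possible, up to a capacity given by the content of $\hat y$. At an odd site it picks up first. At a queue it deposits first. Its load is required to be periodic around the ring. The deposits form the line $C(y,\hat y)$.
\end{definition}

One turn maps the load $c$ to $\max\{c+|y|-|\hat y|,c_*\}$, where $c_*\ge0$ does not depend on $c$. So a periodic load exists, and $C(y,\hat y)\le\hat y$ has $|y|$ particles. The load is unique if $|y|<|\hat y|$. If $|y|=|\hat y|$, every periodic load gives $C(y,\hat y)=\hat y$. At any moment of the turn the smallest periodic load is
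\begin{equation}
c=\max_{\rm arcs}\,(\text{pick-ups}-\text{capacities}),
\label{load}
\end{equation}
where the arcs end at that moment, cover at most one turn, and may be empty.

\begin{theorem}[Invariant measure]
\label{Theo:main}
Let $N_1\le\dots\le N_n\le\ell$. Take independent lines $y^a$ with laws $\pi_{N_a}$ and put
\begin{equation}
u^n:=y^n,\qquad u^a:=C(\cdots C(C(y^a,y^{a+1}),y^{a+2})\cdots,y^n).
\label{iter}
\end{equation}
Then $\Phi(u^1),\dots,\Phi(u^n)$ are the levels of a random configuration whose law is the unique invariant measure of the dsTASEP with these particle numbers. Moreover $u^1\le\dots\le u^n$, and every subfamily of the $u^a$ has the law given by \eqref{iter} for the corresponding subfamily of the $N_a$. In particular $u^a$ has law $\pi_{N_a}$.
\end{theorem}

From now on we write $u^a=(x^a,q^a)$, and $D^a_i$ for the jam lengths of $u^a$.

\begin{theorem}[All densities]
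\label{Theo:mirror}
Let $K=1$, or $K=2$ and $b_1=L/2$, and put $(J\eta)_k:=1-\eta_{L+1-k}$. For arbitrary $N_1\le\dots\le N_n\le L$ the unique invariant measure is obtained as follows. Apply Theorem \ref{Theo:main} to the numbers $\min\{N_a,L-N_a\}$, arranged in increasing order, and then apply $J$ to the levels with $N_a>L/2$. Almost surely, for all $k$,
\begin{equation}
\eta^a_k+\eta^{a'}_{L+1-k}\ \begin{cases}\le1&\text{if }N_a+N_{a'}\le L\\ \ge1&\text{if }N_a+N_{a'}\ge L.\end{cases}
\label{mirror}
\end{equation}
\end{theorem}

\begin{remark}
The mirror exclusion in \cite{Schu93a,Schu20} is the case $a=a'$ of \eqref{mirror}. If all $L$ labels are different, \eqref{mirror} becomes the identity $\sigma_k+\sigma_{L+1-k}=L+1$. One half of the ring then determines the other, although the dynamics is local.
\end{remark}

\begin{remark}
For $L=4$, $K=1$ and $(N_1,N_2)=(1,2)$, the construction gives the configurations $3321$, $1323$, $3312$, $2313$ weights proportional to $1+z_1$, $z_1(1+z_1)$, $z_1$, $z_1^2$. Their stationarity is easily checked by hand.
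\end{remark}

\subsection{Proofs}

We let lines evolve by the map $T_\zeta:(x,q)\mapsto(x',q')$ defined by
\begin{equation}
m_i:=q_i+x_{b_i-1},\qquad s_i:=\min\{m_i,\zeta_i\},\qquad q_i':=m_i-s_i,\qquad x'_{b_i+1}:=s_i,
\label{T}
\end{equation}
and $x'_k:=x_{k-2}$ at all other sites. The \emph{dual noise} of $(y,\zeta)$ is $\zeta_i':=x_{b_i-1}+\zeta_i-s_i$.

\begin{lemma}
\label{Lem:unique}
A tuple of single-species configurations with given particle numbers, all driven by the same $\zeta$, has a unique invariant measure. Under it the configurations are ordered sitewise in the same way as their particle numbers. The same holds for tuples of lines.
\end{lemma}

\begin{proof}
Keep blockage $K$ closed and all others open. After finitely many cycles every configuration is a packed block ending at site $L$, and every line has all its particles in queue $K$. This ordered tuple can therefore be reached from every tuple. So the invariant measure is unique and is carried by the tuples that can be reached from this one. They are ordered because $W_\zeta$ and $T_\zeta$ are monotone.
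\end{proof}

\begin{lemma}
\label{Lem:decode}
If $|y|\le\ell$, then $W_\zeta\Phi(y)=\Phi(T_\zeta y)$.
\end{lemma}

\begin{proof}
Fix a segment $i$, write $h=\ell_i$, and drop the index $i$ elsewhere. Primes refer to $T_\zeta y$. For $0\le d\le h$ the number of particles of $\Phi(y)$ on the last $d$ sites of the segment is
\[
R(d)=\min\{A(d),B(d)\},\qquad A(d):=q+U(d),\qquad B(d):=d-V(d).
\]
Since $x$ vanishes on even sites, one has for even $d$
\begin{equation}
A(d+1)=A(d)\ge A(d+2)-1,\qquad B(d+2)=B(d+1)+1\ge B(d)+1.
\label{AB}
\end{equation}
Updating an inner bond $(b-d,b-d+1)$ replaces $R(d)$ by $\min\{R(d+1),R(d-1)+1\}$. By \eqref{AB}, the first half of the cycle therefore gives
\[
\tilde R(d)=\min\{A(d+1),B(d-1)+1\},\qquad d\text{ odd}.
\]
In particular $\tilde R(1)=\min\{m_i,1\}$, so site $b_i$ is now occupied if and only if $m_i\ge1$.

\emph{Crossings.} We show that $m_{i-1}=0$ if the first site of segment $i$ is occupied at this moment. In that case both of the first two sites were occupied in $\Phi(y)$. The second one is even, so it is a filled available site. This gives $x_{b+h-1}=0$ and $h-1\le D\le\ell$. For $K=1$ this is impossible because $L\ge4$. For $K\ge2$ the number $\ell$ is even, so $h=\ell\le L/2$. All available sites of the segment are filled, and \eqref{vbound} yields
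\[
q_i=v(h)\ge h-|x|\ge|q| .
\]
Equality must hold throughout. Thus $q_{i-1}=0$, and all particles of $x$ lie in $(b-h,b+h]$, hence in $(b-h,b+h-2]$. Since $2h\le L$, this arc does not contain the site $b_{i-1}-1=b-h-1$. So $m_{i-1}=0$. A particle in front of a blockage therefore always finds its target site empty, and exactly $s_i$ particles cross blockage $i$.

\emph{Second half of the cycle.} Let $R^*(d)$ be the count after the full cycle, for $1\le d<h$. It equals $\tilde R(d)-s$ for odd $d$ and $\min\{\tilde R(d+1),\tilde R(d-1)+1\}-s$ for even $d$. With \eqref{AB} and $V(-1):=0$ both cases read
\[
R^*(d)=\min\{A(d+2)-s,\,B^*(d)\},\qquad B^*(d):=d-s-V(d-2).
\]
By \eqref{T}, $A(d+2)-s=A'(d)$ for $d<h$, and $B^*(d)=B'(d)$ for $1\le d\le\ell$. If $\ell<h$, the functions $B^*-A'$ and $B'-A'$ both equal $v'(\ell)-q'\ge0$ at $d=\ell$. They are nondecreasing, because each increment is $1$ minus the line occupations of two sites of opposite parity. So both are nonnegative for $\ell\le d<h$. It follows that $R^*(d)=\min\{A'(d),B'(d)\}$ for all $1\le d<h$. Finally, the whole segment now holds $A(h)-s_i+s_{i-1}=A'(h)$ particles. These are the counts of $\Phi(T_\zeta y)$.
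\end{proof}

\begin{lemma}
\label{Lem:burke}
If $y$ has law $\pi_N$ and is independent of $\zeta$, then $(T_\zeta y,\zeta')$ has the same law as $(y,\zeta)$.
\end{lemma}

\begin{proof}
The map $(x_{b_i-1},q_i,\zeta_i)\mapsto(s_i,q_i',\zeta_i')$ is the identity if $m_i=0$. If $m_i\ge1$, it exchanges the first and last entries at fixed $m_i$. Hence $(y,\zeta)\mapsto(T_\zeta y,\zeta')$ is a bijection. It preserves each $\zeta_i-q_i$, and the probability of $(y,\zeta)$ is proportional to $\prod_iz_i^{\zeta_i-q_i}$.
\end{proof}

\begin{lemma}
\label{Lem:commute}
If $\zeta'$ is the dual noise of $(\hat y,\zeta)$, then $C(T_{\zeta'}y,T_\zeta\hat y)=T_\zeta C(y,\hat y)$.
\end{lemma}

\begin{proof}
In the cyclic order of the stations, the update moves the odd site just upstream of each queue to the position just downstream of it. It redistributes the particles within this pair of stations and only relabels the other sites. It suffices to prove two facts for one such pair and any incoming load $c$: the total deposit is unchanged, and after the update it is split according to \eqref{T}. The first fact implies that a periodic load remains periodic and that all other deposits are unchanged.

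We drop the index $i$, put hats on quantities belonging to $\hat y$, and write $\hat x=\hat x_{b-1}$. Before the update the carrier meets the queue first, and its total deposit is
\[
\tau=\min\{c+m,\ \min\{c,\hat q\}+\hat x\}=\min\{c+\min\{m,\hat x\},\ \hat m\}.
\]
After the update it meets the site first. It deposits $\min\{c+s,\hat s\}$ there and $\tau'=\min\{c+s,\hat m\}$ in total, where $s=\min\{m,\zeta'\}$. If $\hat m=0$, all deposits vanish. If $\hat m\ge1$, then $\zeta'=\hat x$ and $\hat s=\zeta$. Hence $\tau'=\tau$, and the site receives $\min\{\tau,\zeta\}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo:main}]
Put $\zeta^n=\zeta$, and let $\zeta^{a-1}$ be the dual noise of $(y^a,\zeta^a)$. Lemma \ref{Lem:burke}, applied for $a=n,\dots,1$ in turn, shows that the lines $T_{\zeta^a}y^a$ are again independent with laws $\pi_{N_a}$. By repeated use of Lemma \ref{Lem:commute}, inserting them into \eqref{iter} produces $T_\zeta u^1,\dots,T_\zeta u^n$. So the law of $(u^a)_a$ is invariant under $T_\zeta$ with a common $\zeta$. By Lemma \ref{Lem:decode} the law of $(\Phi(u^a))_a$ is invariant under $W_\zeta$. Subfamilies of an invariant tuple are invariant, so the remaining assertions follow from Lemma \ref{Lem:unique}.
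\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo:mirror}]
Here $\ell=L/2$. The reflection fixes each blockage bond, so $J$ commutes with $W_\zeta$. Applying $J$ to some members of an invariant tuple thus gives an invariant tuple, and Lemma \ref{Lem:unique} proves the first claim. For the same reason $(\eta^a,J\eta^{a'})$ is an invariant pair. Its particle numbers are $N_a$ and $L-N_{a'}$, and its sitewise ordering is \eqref{mirror}.
\end{proof}

\section{Particle number fluctuations and stationary currents}
\label{Sec:number}

Put $p:=\min_ip_i$ and $z_c:=p/(1-p)$. The blockages with $p_i=p$ are called \emph{strongest}, and $g$ is their number. In the limit $L\to\infty$ we keep $n$, $K$ and the $p_i$ fixed, and we assume that
\[
\ell_i/M\to\lambda_i,\qquad \ell/M\to\lambda>p .
\]
In the geometries of Theorem \ref{Theo:mirror} one has $\lambda=1$. The symbol $t_+^{g-1}$ means $t^{g-1}\mathbf 1\{t>0\}$.

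\subsection{Critical point and density fluctuations}

We define the grandcanonical measure by mixing the measures of Theorem \ref{Theo:main} with probabilities proportional to
\begin{equation}
\prod_{a=1}^nw_a^{N_a}Z_{N_a},\qquad 0\le N_1\le\dots\le N_n\le\ell .
\label{gc}
\end{equation}
Species $a$ then has fugacity $w_a\cdots w_n$. For $n=K=1$ this is the measure of \cite{Hinr97,Schu20}, see appendix \ref{App:MPA}.

\begin{theorem}
\label{Theo:number}
Divide the levels into three consecutive, possibly empty groups: subcritical levels with fixed, strictly increasing $w_a\in(0,z_c)$, critical levels with $w_a=z_ce^{\theta_a/M}$, and supercritical levels with fixed $w_a>z_c$. The following variables converge jointly in law and with all moments, and the three groups become independent.
\begin{enumerate}
\item[(i)] For subcritical levels, $M^{-1/2}(N_a-Mw_a/(1+w_a))$ tend to independent centred Gaussians with variances $w_a/(1+w_a)^2$.
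\item[(ii)] For critical levels, $(N_a/M-p)/(\lambda-p)$ tend to increasing variables $t_a\in(0,1)$ with joint density proportional to $\prod_at_a^{g-1}e^{(\lambda-p)\theta_at_a}$.
\item[(iii)] For supercritical levels, $\ell-N_a$ tend to nonincreasing integers $k_a\ge0$ with probabilities proportional to $\prod_a(z_c/w_a)^{k_a}$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Critical compressibility]
Let all $w_a=z_c$. Then
\begin{align}
\frac{\Cov(N_a,N_{a'})}{L^2}&\to\frac{(\lambda-p)^2}{4}\,\frac{a(n+1-a')}{(n+1)^2(n+2)}&&(g=1,\ a\le a'),\\
\frac{\mathrm{Var}(N_1)}{L^2}&\to\frac{(\lambda-p)^2}{4}\,\frac{g}{(g+1)^2(g+2)}&&(n=1).
\end{align}
\end{corollary}

\begin{remark}
For $n=K=1$ the three regimes give the asymptotic variances $Lw/(2(1+w)^2)$, $(1-p)^2L^2/48$ and $wz_c/(w-z_c)^2$ of \cite{Schu20}. The mean density in the window (ii) was found for this case in \cite{Hinr97}. A second, opposite blockage leaves the critical amplitude $1/48$ unchanged if it is weaker. It changes the amplitude to $1/72$ if it is equally strong.
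\end{remark}

\begin{proof}[Proof of the theorem and the corollary]
First drop from \eqref{gc} the order constraints between different groups, and all upper and order constraints on subcritical levels. The groups are then independent.

By \eqref{pi}, a subcritical $N_a$ is now the sum of a binomial variable with parameters $M$ and $w_a/(1+w_a)$ and of $K$ independent geometric variables with ratios $w_a/z_i$. This gives (i).

For the other levels we use the function $F(N)=z_c^N(1-p)^MZ_N$ of Lemma \ref{Lem:F}. A critical level has weight proportional to $e^{\theta_aN/M}M^{1-g}F(N)$. This is bounded, so \eqref{Fmacro} gives (ii) by dominated convergence. A supercritical level with $N=\ell-k$ has weight proportional to $(z_c/w_a)^kF(\ell-k)/F(\ell)$. The last ratio is at most $1$ and tends to $1$, which gives (iii).

In all three cases the moments converge too. The limits show that the dropped constraints hold with probability tending to $1$. Conditioning on them preserves the limit law and the boundedness of every moment, and hence the convergence of moments.

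If all levels are critical with $\theta_a=0$, the $t_a^g$ are the order statistics of $n$ independent uniform variables. This yields the corollary.
\end{proof}

\subsection{Stationary currents}

In the rest of the paper the particle numbers are fixed and at most $\ell$. In limit statements we assume
\begin{equation}
N_a/M\to\nu_a\in(0,\lambda],\qquad\text{and put}\quad j_a:=\min\{\nu_a,p\}.
\end{equation}
Thus level $a$ has density $\nu_a/2$. Grandcanonical limits follow by averaging over the limit law of the $N_a/M$ in Theorem \ref{Theo:number}.

\begin{theorem}
The stationary current of level $a$ per cycle is $Z^{(M-1)}_{N_a-1}/Z^{(M)}_{N_a}$, where the superscript is the exponent of $1+w$ in \eqref{pi}. It converges to $j_a$.
\end{theorem}

\begin{proof}
By the proof of Lemma \ref{Lem:decode} the current is $\exval{s_K}=\exval{x_1}=\exval{|x|}/M$, evaluated in $\pi_{N_a}$. The formula follows from \eqref{pi} and the limit from Lemma \ref{Lem:line}.
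\end{proof}

Species $a$ carries the current $j_a-j_{a-1}$, with $j_0=0$. The capacity $p$ is therefore given out in order of priority. All species beyond the cumulative density $\rho_c=p/2$ are trapped.

\section{Sublattice density profiles}
\label{Sec:profiles}

\subsection{Synopsis}

Every level above the critical density has its own domain wall upstream of each strongest blockage. If there is only one such blockage, the walls are localized on the macroscopic scale. Each trapped species then fills a band in which it has density $1-p$ on both sublattices. For $K=1$ and $\nu_1>p$ this stratification is exact even on the lattice scale, with probability exponentially close to one.

With several strongest blockages the walls are delocalized, even in the canonical ensemble. The averaged profile upstream of each of them is a truncated power of degree $g-1$. For $g=2$ it is linear, as predicted for the continuous-time process in \cite{Sark14}.

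\subsection{Exact results}

For each level with $\nu_a>p$ take an independent uniform point of the simplex $\{E_i\ge0,\ \sum_iE_i=\nu_a-p\}$, where $i$ runs over the strongest blockages. Apply \eqref{iter} to these points, with real loads, on a ring consisting of these $g$ queues only. Call the results $Q^a_i$. Put $Q^a_i:=0$ if $\nu_a\le p$ or $p_i>p$.

\begin{theorem}[Domain walls]
\label{Theo:walls}
The scaled jam lengths $D^a_i/M$ converge jointly in law to $\Delta^a_i:=Q^a_i/(1-p)$.
\end{theorem}

\begin{theorem}[Macroscopic profile]
\label{Theo:profile}
Let $k$ have fixed parity and let $(b_i-k)/M\to\delta\in(0,\lambda_i)$. If $g=1$, assume $(1-p)\delta\ne\nu_a-p$. Then
\begin{equation}
\exval{\eta^a_k}\to j_a\mathbf 1\{k\text{ odd}\}+(1-p)\left(1-\frac{(1-p)\delta}{\nu_a-p}\right)_+^{g-1},
\end{equation}
where the second term is present only if $\nu_a>p$ and $p_i=p$.
\end{theorem}

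\begin{theorem}[Stratification on the lattice scale]
\label{Theo:strat}
Let $K=1$ and $N_1\ge(p+\epsilon)M$ for a fixed $\epsilon>0$. Up to a total variation error that is exponentially small in $L$, uniformly in $n$, the following holds. The particles of species $2,\dots,n$ stand behind the blockage in exact order of priority, and jointly in $a$
\begin{equation}
D_1^a=M+1-\sum_{r=1}^{M+1-N_a}\xi_r ,
\label{negbin}
\end{equation}
with independent $\xi_r$ of law $\Prob(\xi_r=k)=(1-p)p^{k-1}$, $k\ge1$.
\end{theorem}

The widths of the bands are thus independent negative binomial variables, up to this error.

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{Theo:walls}]
Errors $o(M)$ are meant in probability. The line $u^a$ has law $\pi_{N_a}$. Lemma \ref{Lem:line} gives $v_i(d)=(1-j_a)d+o(M)$ uniformly in $d\le\ell$, and so
\begin{equation}
D^a_i=q^a_i/(1-j_a)+o(M).
\label{Dq}
\end{equation}
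By the same lemma this is $o(M)$ if $\nu_a\le p$ or $p_i>p$.

Let $\nu_a>p$. Each intermediate line in \eqref{iter} has law $\pi_{N_a}$, by Theorem \ref{Theo:main} for fewer levels. In every collapse both lines therefore have limiting density $p$ on the odd sites. The contributions of these sites to \eqref{load} cancel up to $o(M)$, uniformly over arcs, and the weaker queues contribute $o(M)$. What remains is \eqref{load} for the ring of the $g$ strongest queues. The deposit at a queue is the minimum of the arriving load and the capacity, so it is a Lipschitz function of the queue contents. By induction, $q^a$ agrees up to $o(M)$ with the iterated collapse of the strongest queues of $y^a,\dots,y^n$. After division by $M$ these converge to the independent uniform points above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo:profile}]
The value $\delta$ is not an atom of $\Delta^a_i$. By \eqref{Dq}, site $k$ is in the jam if and only if $q_i^a>(1-j_a)\delta M$, up to an event of vanishing probability. Given $q^a$, each odd site of $x^a$ has mean $|x^a|/M$, which tends to $j_a$. Hence \eqref{Phi} gives the limit $j_a\mathbf 1\{k\text{ odd}\}+(1-j_a)\Prob(\Delta^a_i>\delta)$. For $\nu_a>p$, Lemma \ref{Lem:line} applied to $u^a$ shows that $Q^a$ is itself uniform on its simplex. Each of its $g$ coordinates exceeds $r\ge0$ with probability $(1-r/(\nu_a-p))_+^{g-1}$.
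\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo:strat}]
For $K=1$, \eqref{pi} says that $x^a$ is a Bernoulli($p$) field on the odd sites conditioned on $|x^a|\le N_a$. This condition fails with exponentially small probability. Since $x^1\le\dots\le x^n$, the probability that these fields are not all equal is at most $\exval{|x^n|}-\exval{|x^1|}$, which is exponentially small too. So we may replace them all by one unconditioned field $x$ and restrict to the event $|x|<N_1$.

All levels now have the same available sites and fill them in the same order, which proves the first claim. Each mirror pair contains one odd site. Thus the sites $M+1,\dots,L$ are available independently with probability $1-p$. Level $a$ fills $N_a-|x|$ of the $M-|x|$ available sites and leaves $M-N_a$ of them empty. Its last filled site is therefore available site number $M+1-N_a$, counted from site $M+1$. This is \eqref{negbin}.
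\end{proof}

\section{Correlations}
\label{Sec:corr}

\subsection{Synopsis}

Bulk correlations have three sources. The moving species are locally correlated as in the homogeneous multispecies TASEP. Each jam carries a mirror copy of the flow leaving its blockage, by \eqref{Phi}. Finally, random wall positions correlate sites at macroscopic distances. The first theorem below shows that these three effects determine the correlation functions of every order.

The second theorem holds for finite $L$. It gives a product formula for the joint law of the numbers $q^a_i$ and $q^{a'}_i$ of particles that two levels hold in a jam in excess of free flow. It implies that delocalized walls of different levels stick together with positive probability.

\subsection{Main results}

On the odd integers take independent Bernoulli fields of densities $j_1\le\dots\le j_n$. Apply \eqref{iter}, with the load given by the supremum \eqref{load} over all finite arcs. For two fields of equal density the load is infinite and the collapse returns the second field. The result $X=(X^1,\dots,X^n)$ is the Ferrari--Martin field \cite{Ferr07}.

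\begin{theorem}[Bulk correlations of every order]
\label{Theo:local}
Choose finitely many even reference sites whose distances from each other and from the blockages are of order $L$. The fields $(x^1,\dots,x^n)$ seen from these sites, together with the $D^a_i/M$, converge in finite-dimensional distributions to independent copies of $X$ and an independent family $(\Delta^a_i)$.
\end{theorem}

\begin{remark}
With \eqref{Phi} this gives the limit of every multipoint function of the $\eta^a_k$ at macroscopic positions other than blockages and localized walls. For example, take two sites at scaled distances $\delta$ and $\delta'$ upstream of blockages $i$ and $i'$, in the respective segments. If their macroscopic positions are neither equal nor mirror images, then
\[
\Cov(\eta^a_k,\eta^{a'}_{k'})\to(1-p)^2\,\Cov\bigl(\mathbf 1\{\Delta^a_i>\delta\},\mathbf 1\{\Delta^{a'}_{i'}>\delta'\}\bigr).
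\]
The same formula holds in the grandcanonical ensemble with the averaged law of the walls. For $n=K=1$ and $w=z_c$ this law is uniform on $(0,1)$. For $\delta<\delta'<1$ one then finds $(1-p)^2\delta(1-\delta')$, the critical scaling function of \cite{Schu20}.
\end{remark}

\begin{theorem}[Two levels at finite size]
\label{Theo:pair}
For $a<a'$, any blockage $i$, and integers $0\le r\le r'\le r+N_{a'}-N_a$,
\begin{equation}
\Prob(q^a_i\ge r,\ q^{a'}_i\ge r')=z_i^{-r'}\,\frac{Z_{N_a-r}\,Z_{N_{a'}-r'+r}}{Z_{N_a}\,Z_{N_{a'}}}.
\label{pair}
\end{equation}
Since $0\le q^{a'}_i-q^a_i\le N_{a'}-N_a$, this determines the joint law.
\end{theorem}

\begin{corollary}
\label{Cor:pair}
Let $N_a<N_{a'}$ and let $i$ be a strongest blockage.
\begin{enumerate}
\item[(i)] If $g\ge2$ and $\nu_a>p$, then
\begin{equation}
\Prob(q^a_i=q^{a'}_i)\to\frac{g-1}{g}\,\frac{\nu_a-p}{\nu_{a'}-p}.
\label{stick}
\end{equation}
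\item[(ii)] Put $\omega:=\sqrt{p(1-p)M}$, and let $(N_a-pM)/\omega\to\alpha$ and $(N_{a'}-pM)/\omega\to\alpha'$. For $0\le r\le r'<r+\alpha'-\alpha$,
\[
\Prob(q^a_i\ge r\omega,\ q^{a'}_i\ge r'\omega)\to\frac{G(\alpha-r)\,G(\alpha'-r'+r)}{G(\alpha)\,G(\alpha')},
\]
where $G(\alpha):=(2\pi)^{-1/2}\int(\alpha-t)_+^{g-1}e^{-t^2/2}\,dt$.
\end{enumerate}
\end{corollary}

\begin{remark}
On the event in \eqref{stick} the two walls coincide macroscopically, by \eqref{Dq}. The band of the species $a+1,\dots,a'$ is then missing at blockage $i$, even if these species have a positive total density. Part (ii) describes the onset of the jams in the canonical critical window.
\end{remark}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{Theo:local}]
Given its queue contents, $y^a$ occupies a uniformly chosen subset of the odd sites, of density tending to $j_a$. Near the reference sites the lines $y^a$ therefore converge to independent Bernoulli fields. These are independent of the limits of the scaled queue contents, which determine the $\Delta^a_i$ by the proof of Theorem \ref{Theo:walls}.

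Consider one collapse $C(y,\hat y)$ in \eqref{iter}, and let $j\le\hat\jmath$ be the limiting densities of its arguments on the odd sites. The output has the law of $y$. If $j=\hat\jmath$, then $C(y,\hat y)\le\hat y$ have the same limiting mean at each site. So they agree on any fixed number of sites with probability tending to $1$.

If $j<\hat\jmath$, then $j<p$, and the queues of $y$ hold $o(M)$ particles. The queues of $\hat y$ only lower the sums in \eqref{load}. An arc that ends near a reference site and contains a queue has length of order $M$, so the queues of $y$ are negligible against its negative drift. By Hoeffding's inequality, summed over the arc length, the probability that some arc of more than $R$ sites has a positive sum is at most $c_1e^{-c_2R}+o(1)$, with constants $c_1,c_2>0$. Outside this event the load is determined by the inputs within distance $R$. The same bound holds on the integers. Letting $L\to\infty$ and then $R\to\infty$, and proceeding by induction along \eqref{iter}, proves the theorem.
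\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo:pair}]
Write $N=N_a$ and $N'=N_{a'}$. Both sides vanish for $r>N$, so let $r\le N$. By Theorem \ref{Theo:main} we may take $u^{a'}=\hat y$ and $u^a=C(y,\hat y)$, with independent lines of laws $\pi_N$ and $\pi_{N'}$. Let $m$ and $\hat m$ be their numbers of particles outside queue $i$. Let $e_m$ be $z_i^m$ times the total weight $\prod_{l\ne i}z_l^{-q_l}$ of all placements of $m$ particles outside queue $i$, with $e_m=0$ for $m<0$. Then
\[
H(N):=\sum_{m\le N}e_m=z_i^NZ_N,
\]
and the pair $(m,\hat m)$ has probability $e_me_{\hat m}/(H(N)H(N'))$.

Follow the carrier from queue $i$ through the other stations. Write an opening bracket for each particle of $y$ and a closing bracket for each unit of capacity of $\hat y$, in the order in which they are processed. Let $c_0$ be the number of unmatched opening brackets. By \eqref{load}, the load arriving at queue $i$ is $\max\{N-\hat m,c_0\}$, and the capacity there is $N'-\hat m$. Since $r\le r'$ and $N-r\le N'-r'$, the event in \eqref{pair} is the disjoint union of
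\[
\{\hat m\le N-r\}\qquad\text{and}\qquad\{N-r<\hat m\le N'-r',\ c_0\ge r\}.
\]
The first part has weight $H(N)H(N-r)$.

For the second part we use the reflection principle in its bracket form \cite{Gree76}. All unmatched closing brackets precede all unmatched opening ones. Reverse the first $r$ unmatched opening brackets. This keeps the matching and moves $r$ particles from $y$ to $\hat y$ without changing their stations, so it preserves the weight. The result is again the word of a pair of placements. Indeed, an odd site with an unmatched opening bracket has no closing bracket. At a queue, the unmatched opening brackets are the first of its opening brackets, which directly follow its closing ones.

The inverse operation reverses the last $r$ unmatched closing brackets, and it is legitimate for the symmetric reasons. It applies to every pair of sizes $(m-r,\hat m+r)$. Such a pair has at least $\hat m-m+2r$ unmatched closing brackets, and this exceeds $r$ because $\hat m>N-r\ge m-r$. So the pairs of sizes $(m,\hat m)$ with $c_0\ge r$ have weight $e_{m-r}e_{\hat m+r}$.

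Summing over $m\le N$ and $N-r<\hat m\le N'-r'$ gives $H(N-r)[H(N'-r'+r)-H(N)]$. The two parts add up to $H(N-r)H(N'-r'+r)$. Division by $H(N)H(N')$ yields \eqref{pair}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:pair}]
For a strongest blockage the right-hand side of \eqref{pair} equals $F(N_a-r)F(N_{a'}-r'+r)/(F(N_a)F(N_{a'}))$. So (ii) follows from \eqref{Fwindow}. For (i), subtract the case $r'=r+1$ from the case $r'=r$ and sum over $r\ge0$. This gives the exact identity
\[
\Prob(q^a_i=q^{a'}_i)=\bigl(1+\exval{q^a_i}\bigr)\,\Prob(q^{a'}_i=0).
\]
By Lemma \ref{Lem:line} the first factor is asymptotic to $M(\nu_a-p)/g$. The second is the ratio of the values $F(N_{a'})$ without and with queue $i$. By \eqref{Fmacro} it is asymptotic to $(g-1)/(M(\nu_{a'}-p))$.
\end{proof}

\appendix

\section{Auxiliary functions and single-line asymptotics}
\label{App:aux}

Let $\psi(k)$ be the coefficient of $t^k$ in $\prod_i(1-tz_c/z_i)^{-1}$, with $\psi(k)=0$ for $k<0$. This function of $t$ has a pole of order $g$ at $t=1$ and no other pole in the closed unit disc. Hence $\psi$ is nondecreasing, $\psi(0)=1$, and
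\[
\psi(k)\sim\frac{\gamma\,k^{g-1}}{(g-1)!},\qquad\gamma:=\prod_{i:\,p_i>p}(1-z_c/z_i)^{-1}.
\]
Let $S$ be binomial with parameters $M$ and $p$. Sorting lines by $|x|$ gives
\begin{equation}
F(N):=z_c^N(1-p)^MZ_N=\exval{\psi(N-S)},\qquad
\pi_N(|x|=m)=\frac{\Prob(S=m)\,\psi(N-m)}{F(N)}.
\label{F}
\end{equation}

\begin{lemma}
\label{Lem:F}
The function $F$ is nondecreasing, and $M^{1-g}F(N)$ is bounded for $N\le M$. With $\omega$ and $G$ as in Corollary \ref{Cor:pair},
\begin{align}
M^{1-g}F(N)&\to\gamma\,(\nu-p)_+^{g-1}/(g-1)!&&\text{if }N/M\to\nu\ne p,\label{Fmacro}\\
\omega^{1-g}F(N)&\to\gamma\,G(\alpha)/(g-1)!&&\text{if }(N-pM)/\omega\to\alpha.\label{Fwindow}
\end{align}
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{F} and the properties of $\psi$. The law of large numbers for $S$ gives \eqref{Fmacro}. The central limit theorem and the boundedness of all moments of $(S-pM)/\omega$ give \eqref{Fwindow}.
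\end{proof}

We use Hoeffding's inequality \cite{Hoef63} in the following form. Choose a subset of given size uniformly from $M$ points. Then the number of its elements among $R$ given points deviates from its mean by more than $t$ with probability at most $2e^{-2t^2/R}$.

\begin{lemma}
\label{Lem:line}
Let $(x,q)$ have law $\pi_N$ with $N/M\to\nu\in(0,1]$, and put $j=\min\{\nu,p\}$. In probability, every arc of $d\le L$ sites contains $jd/2+o(M)$ particles of $x$, uniformly over arcs. If $\nu\le p$, then $q/M\to0$. If $\nu>p$, then $q/M$ converges in law to the uniform distribution on the simplex of mass $\nu-p$ over the strongest blockages.
\end{lemma}

\begin{proof}
For $m\le N$ the factor $\psi(N-m)$ in \eqref{F} lies between $1$ and a polynomial in $M$. So $|x|/M$ concentrates at the minimizer of the binomial rate function on $[0,\nu]$, which is $j$. Given $q$, the field $x$ is a uniform subset of given size. Hoeffding's inequality and a union bound over arcs give the first claim. Next, $|q|/M\to\nu-j$, and for a weaker blockage
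\[
\Prob(q_i\ge r\mid|q|=k)=(z_c/z_i)^r\,\psi(k-r)/\psi(k)\le(z_c/z_i)^r .
\]
Given $x$ and the weaker queues, all ways of sharing the remaining particles among the strongest queues are equally likely. This proves the claims on $q$.
\end{proof}

\section{On the matrix product measure for one species}
\label{App:MPA}

For $n=K=1$ one has $Z_N=\sum_{m\le N}\binom Mmz_c^{m-N}$. A geometric sum gives, for $w\ne z_c$,
\[
p^M\sum_{N=0}^Mw^NZ_N=\frac{z_c^{M+1}}{z_c-w}\left[\left(\frac{1+w}{1+z_c}\right)^M-\left(\frac w{z_c}\right)^{M+1}\right].
\]
The right-hand side is the partition function $Y_M$ of the invariant matrix product measure in \cite{Schu20} at fugacity $w$. So that measure and \eqref{gc} give the same law to the particle number. By Lemma \ref{Lem:unique} they coincide.

\end{document}
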